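\documentclass[10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Fokker-Planck equation]{Pointwise Bounds for the Fokker-Planck Equation with Potential: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise estimates of Lin, Wang and Wu for the
kinetic Fokker-Planck equation with velocity potential $\jv^\ga/\ga$, $\ga>0$.
The large time decay, the initial layer and the spatial decay all follow from
one semigroup estimate at complex frequency and one bound on an exit time. For
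$0<\ga<3/2$ the argument also improves the original estimates.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Models}

The kinetic Fokker-Planck equation governs the distribution of particles whose
velocity is driven by friction and white noise. We consider
\[
\partial_tF+v\cdot\nabla_xF=\nabla_v\cdot[\nabla_vF+(\nabla_v\Phi)F],
\qquad x,v\in\R^3,\quad t>0,
\]
where $\Phi(v)=\frac1\ga\jv^\ga+\Phi_0$, $\ga>0$ and $\jv=(1+|v|^2)^{1/2}$. The
constant $\Phi_0$ normalizes the equilibrium $\M=e^{-\Phi}$ to have mass one.
Writing $F=\M+\M^{1/2}f$ leads to
\begin{equation}\label{FP}
\partial_tf+v\cdot\nabla_xf=Lf,\qquad f(0)=f_0,\qquad
L=\Delta_v-\tfrac14|\nabla\Phi|^2+\tfrac12\Delta\Phi .
\end{equation}
A solution always means a solution in $C([0,\infty);L^2(\R^3\times\R^3))$.

\subsection{Main theorem}

We write $|\cdot|_{L^2_v}$ for the norm of $L^2(\R^3_v)$ and
$\|\cdot\|_{L^2}$ for that of $L^2(\R^3_x\times\R^3_v)$. We also set
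\[
\|f_0\|_{L^\infty_xL^2_v}=\sup_x|f_0(x)|_{L^2_v},\qquad
\|f_0\|_\alpha^2=\iint|f_0|^2e^{4\alpha\jv^\ga}\,dx\,dv .
\]
The positive constants $c$, $C$ and those implied by $\lesssim$ may change from
line to line. They depend only on $\ga$ and on the fixed parameters
$\alpha,\beta,M,N$ below. The following is the main theorem of \cite{LWW}.

\begin{theorem}\label{main}
Let $f$ solve \eqref{FP}, with $f_0(x,v)=0$ for $|x|\ge1$. Fix any $M>0$,
$\alpha>0$ and $N\in\mathbb N$. There is $c>0$ such that the following hold for
$t>0$.
\begin{enumerate}
\item Let $\ga\ge3/2$.
\begin{enumerate}
\item If $\jx\le2Mt$, then
\[
|f(t,x)|_{L^2_v}\lesssim\Big[(1+t^{-9/4})e^{-ct}
+(1+t)^{-3/2}e^{-c\frac{|x|^2}{1+t}}\Big]\|f_0\|_{L^\infty_xL^2_v}.
\]
\item If $\jx\ge2Mt$, then
\[
|f(t,x)|_{L^2_v}\lesssim(1+t^{-9/4})e^{-c(\jx+t)}\|f_0\|_{L^\infty_xL^2_v}.
\]
\end{enumerate}
\item Let $1\le\ga<3/2$.
\begin{enumerate}
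\item If $\jx\le2Mt$, then
\[
|f(t,x)|_{L^2_v}\lesssim\Big[(1+t^{-9/4})e^{-ct}
+(1+t)^{-3/2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-N}\Big]\|f_0\|_{L^\infty_xL^2_v}.
\]
\item If $\jx\ge2Mt$, then
\[
|f(t,x)|_{L^2_v}\lesssim(1+t^{-9/4})e^{-c(\jx+t)^{\frac{\ga}{3-\ga}}}\|f_0\|_\alpha .
\]
\end{enumerate}
\item Let $0<\ga<1$.
\begin{enumerate}
\item If $\jx\le2Mt$, then
\[
|f(t,x)|_{L^2_v}\lesssim\Big[(1+t^{-9/4})e^{-ct^{\frac{\ga}{2-\ga}}}
+(1+t)^{-3/2}\Big]\|f_0\|_\alpha .
\]
\item If $\jx\ge2Mt$, then the estimate in \textup{(2)(b)} holds.
\end{enumerate}
\end{enumerate}
\end{theorem}

We deduce it from a statement in which the two regions are not distinguished.
Put $\kappa=1$ for $\ga\ge3/2$ and $\kappa=\ga/(3-\ga)$ for $0<\ga<3/2$, and let
\[
P(t)=t^{-3/2}+t^{-9/4},\qquad E(t,x)=\min\Big\{\frac{|x|^2}{t},\,|x|^\kappa\Big\}.
\]

\begin{theorem}\label{global}
Let $f$ solve \eqref{FP}, with $f_0(x,v)=0$ for $|x|\ge1$, and fix $\alpha>0$.
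There is $c>0$ such that for all $t>0$ and $x\in\R^3$,
\begin{align}
|f(t,x)|_{L^2_v}&\lesssim P(t)\,\|f_0\|_{L^2}
&&\text{if }\ga>0,\label{G1}\\
|f(t,x)|_{L^2_v}&\lesssim P(t)\,e^{-cE(t,x)}\|f_0\|_{L^2}
&&\text{if }\ga\ge3/2,\label{G2}\\
|f(t,x)|_{L^2_v}&\lesssim P(t)\,e^{-cE(t,x)}\|f_0\|_\alpha
&&\text{if }0<\ga<3/2,\label{G3}\\
|f(t,x)|_{L^2_v}&\lesssim P(t)\big[e^{-cE(t,x)}+e^{-ct}\big]\|f_0\|_{L^2}
&&\text{if }1\le\ga<3/2.\label{G4}
\end{align}
\end{theorem}

\subsection{Review of previous works and significant points of the paper}

Decay in time for kinetic Fokker-Planck equations is a standard subject of
hypocoercivity. In the whole space, the $L^2$ rate of the heat equation is
obtained mode by mode in \cite{BDMMS}, and sub-exponential equilibria are
treated with velocity weights in \cite{BDLS}. Gaussian upper bounds for
fundamental solutions of related equations can be found in \cite{AIN,Gaddy}.

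The only earlier proof of Theorem \ref{main} that we know is the original one,
by Lin, Wang and Wu \cite{LWW}. It uses a spectral analysis of the Fourier modes
for $\ga\ge1$ and Kawashima-type functionals for $\ga<1$. These are combined
with a wave-remainder decomposition, weighted regularization estimates, and
weighted $H^2_x$ energy estimates on a partition of phase space. The spectral
analysis also identifies the leading fluid wave, which is not part of Theorem
\ref{main} and is not recovered here. The present proof differs in three ways.

\begin{itemize}
\item None of these tools is needed, and no result of \cite{LWW} is used. We
rely only on standard facts about diffusions (the Feynman-Kac and Dynkin
formulas, and reversibility) and, for \eqref{G4} alone, on the Poincar\'e
inequality for $\M$.

\item A single estimate, Lemma \ref{semigroup}, covers all $\ga>0$, all
frequencies and all times. It produces the factors $t^{-3/2}$ and $t^{-9/4}$
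together with the spatial decay.

\item The conclusion is stronger. For $\ga<1$ the rate $t^{-3/2}$ holds without
a velocity weight. For weighted data and every $\ga<3/2$, the bound is of heat
kernel type in the range $|x|^{2-\kappa}\le t$.
\end{itemize}

The ingredients have the following origins.

\begin{itemize}
\item Exponential weights were introduced into heat kernel estimates by Davies
\cite{Davies}, and are used for kinetic equations in \cite{AIN}.

\item The passage from a resolvent bound to a semigroup bound is the argument
of Wei \cite{Wei}, which follows Helffer and Sj\"ostrand \cite{HS}. We
reproduce it with a cruder constant. Coti Zelati and Gallay \cite{CZG} used
Wei's theorem to obtain the rate $\min\{|\eta|^2,|\eta|^{2/3}\}$ for monotone
shear flows with bounded cross section. Their resolvent estimate is the closest
precedent for Lemma \ref{semigroup}. We need a version that allows a real
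exponential weight and is uniform in the size of the domain. For the role of
the uncertainty principle in kinetic regularity, see \cite{AMUXY,Auscher}.

\item Inequalities like Lemma \ref{ineq}(ii) underlie Bernstein-type bounds for
reversible Markov processes \cite{GGW}, and the function $b$ in its proof is a
Stein kernel. Truncation at a level depending on the size of the deviation is
classical for heavy-tailed sums. See \cite{BBLZ} for tails of unbounded
functionals of one-dimensional Langevin diffusions.
\end{itemize}

\subsection{Method of proof and plan of the paper}

We remove a particle as soon as its speed reaches $R$. The remaining particles
solve a Dirichlet problem on a ball in $v$, where multiplication by $v$ is
bounded. This problem tolerates the weight $e^{\xi\cdot x}$ as long as
$|\xi|\ll\min\{1,R^{2\ga-3}\}$, and Fourier inversion then gives a pointwise
bound. If $\ga\ge3/2$, the restriction on $\xi$ does not depend on $R$ and we
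let $R\to\infty$. If $\ga<3/2$, the weight gains at best
$e^{-cR^{2\ga-3}|x|}$, while the removed particles contribute
$e^{-cR^\ga}$. The two exponents agree when $R^{3-\ga}=|x|$, which explains the
value of $\kappa$.

Section \ref{pre} contains the estimates in the velocity variable. Theorem
\ref{global} is proved in Section \ref{whole}, and Theorem \ref{main} is read
off from it in Section \ref{regions}.

\section{Preliminary}\label{pre}

\subsection{The operator $L$}

Let $d\mu=\M\,dv$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ be the inner product
and norm of the complex space $L^2(\mu)$. We have $L(\M^{1/2}u)=\M^{1/2}Au$,
where
\[
A=\Delta_v-\nabla\Phi\cdot\nabla_v,\qquad(-Au,w)=(\nabla u,\nabla w).
\]
Since $\nabla\Phi=\jv^{\ga-2}v$ and $\Delta\Phi=O(\jv^{\ga-2})$,
\begin{equation}\label{Phi}
\Delta\Phi=o(|\nabla\Phi|^2)\qquad\text{as }|v|\to\infty .
\end{equation}
Let $B_R=\{|v|<R\}$. For $u\in H^1_0(B_R)$ and a smooth real vector field $Y$,
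integration by parts gives
\begin{equation}\label{ibp}
\int(Y\cdot\nabla\Phi-\nabla\cdot Y)|u|^2d\mu=2\re\int\bar u\,Y\cdot\nabla u\,d\mu .
\end{equation}
Both inequalities of the next lemma come from this identity.

\begin{lemma}\label{ineq}
There is $\eps\in(0,1]$ such that the following hold, uniformly for
$1\le R<\infty$ and $u\in H^1_0(B_R)$.

\noindent\textup{(i) (Uncertainty principle)} If $\ell$ is a real affine
function with $|\nabla\ell|=1$, then
\[
\|u\|^2\lesssim\|\ell u\|\,(\|u\|+\|\nabla u\|).
\]
\textup{(ii)} If $\xi\in\R^3$ satisfies
\begin{equation}\label{adm}
|\xi|\le\eps\min\{1,R^{2\ga-3}\},
\end{equation}
then
\[
\int\xi\cdot v\,|u|^2d\mu\le\frac12\|\nabla u\|^2+\frac{|\xi|^2}{2\eps}\|u\|^2 .
\]
\end{lemma}

\begin{proof}
(i) The choice $Y=\ell\nabla\ell$ in \eqref{ibp} gives
$\|u\|^2\le\|\ell u\|(\|u\nabla\Phi\|+2\|\nabla u\|)$. The choice
$Y=\nabla\Phi$, together with \eqref{Phi}, gives
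$\frac12\|u\nabla\Phi\|^2\le C\|u\|^2+2\|u\nabla\Phi\|\|\nabla u\|$. Hence
$\|u\nabla\Phi\|\lesssim\|u\|+\|\nabla u\|$, and (i) follows.

(ii) The function
\[
b(v)=e^{\jv^\ga/\ga}\int_{\jv}^\infty se^{-s^\ga/\ga}\,ds
\]
solves $b\nabla\Phi-\nabla b=v$, and $0<b\lesssim\jv^{2-\ga}$ by l'H\^opital's
rule. Put $y=\|\jv^{2-\ga}u\|$. Then \eqref{ibp} with $Y=b\xi$ gives
\[
\int\xi\cdot v\,|u|^2d\mu\lesssim|\xi|\,y\,\|\nabla u\| .
\]
To bound $y$, take $Y=\jv^{4-3\ga}v$. Then
\[
Y\cdot\nabla\Phi-\nabla\cdot Y=|v|^2\jv^{2-2\ga}+O(\jv^{4-3\ga})
\ge\tfrac12\jv^{4-2\ga}-C,
\]
and $|Y|\lesssim m\jv^{2-\ga}$ on $B_R$, where $m=\max\{1,R^{3-2\ga}\}$. Thus
$y^2\lesssim\|u\|^2+my\|\nabla u\|$, that is, $y\lesssim\|u\|+m\|\nabla u\|$.
Since $|\xi|m\le\eps$, we obtain, with $C$ independent of $\eps$,
\[
\int\xi\cdot v\,|u|^2d\mu\le C|\xi|\|u\|\|\nabla u\|+C\eps\|\nabla u\|^2
\le\frac{|\xi|^2}{2\eps}\|u\|^2+\Big(\frac{C^2}2+C\Big)\eps\|\nabla u\|^2 .
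\]
It remains to choose $\eps$ small.
\end{proof}

\subsection{The semigroup operator $S^R_\zeta(t)$}

Let $V_s$ be the diffusion with generator $A$, and write $\E_v$ and
$\mathbb P_v$ when $V_0=v$. It does not explode, because
$v\cdot\nabla\Phi\ge0$, and it is reversible with respect to $\mu$. Set
\[
X_t=\int_0^tV_s\,ds,\qquad\tau_R=\inf\{s\ge0:|V_s|\ge R\},\qquad\tau_\infty=\infty,
\]
and
\[
S^R_\zeta(t)u(v)=\E_v\big[e^{\zeta\cdot X_t}u(V_t);\ \tau_R>t\big].
\]
Here $\zeta\in\mathbb C^3$ if $R<\infty$, and $\zeta\in i\R^3$ if $R=\infty$.
For $R<\infty$, the Feynman-Kac formula identifies $S^R_\zeta(t)$ with the
semigroup on $L^2(B_R,\mu)$ generated by $A+\zeta\cdot v$, with domain
$H^2(B_R)\cap H^1_0(B_R)$. It acts as zero on functions supported outside
$B_R$. For every $R\le\infty$, the operator $S^R_0(t)$ is a self-adjoint
contraction of $L^2(\mu)$.

The main estimate involves the rate
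\[
\omega(\eta)=\min\{|\eta|^2,|\eta|^{2/3}\}.
\]

\begin{lemma}\label{semigroup}
If $1\le R<\infty$ and $\xi$ satisfies \eqref{adm}, then for all $\eta\in\R^3$
and $t\ge0$,
\[
\|S^R_{\xi-i\eta}(t)\|\le\exp\Big(1+\frac{|\xi|^2t}{2\eps}-c\,\omega(\eta)t\Big),
\]
where $c>0$ depends only on $\ga$.
\end{lemma}

\begin{proof}
Let $H=-A-\xi\cdot v+i\eta\cdot v+|\xi|^2/(2\eps)$, with the domain above. We
must show that $\|e^{-tH}\|\le e^{1-c\omega(\eta)t}$. By Lemma \ref{ineq}(ii),
\begin{equation}\label{accr}
\re(Hu,u)\ge\tfrac12\|\nabla u\|^2 .
\end{equation}
So $e^{-tH}$ is a contraction, and we may assume $\eta\ne0$.

\emph{Step 1: The resolvent.} Let $\lambda\in\R$, let $u$ be in the domain of
$H$ with $\|u\|=1$, and put $\delta=\|(H+i\lambda)u\|$. By \eqref{accr},
$\|\nabla u\|^2\le2\delta$. With $\ell(v)=(\eta\cdot v+\lambda)/|\eta|$, the
real potential in $H$ drops out of the identity
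\[
\operatorname{Im}\big((H+i\lambda)u,\ell u\big)
=|\eta|\,\|\ell u\|^2+\operatorname{Im}(\nabla u,u\nabla\ell).
\]
Therefore $|\eta|\|\ell u\|^2\le\delta\|\ell u\|+\sqrt{2\delta}$. On the other
hand, Lemma \ref{ineq}(i) gives $\|\ell u\|^{-1}\lesssim1+\delta^{1/2}$. Hence
\[
|\eta|\lesssim\delta(1+\delta^{1/2})+\delta^{1/2}(1+\delta^{1/2})^2
\lesssim\delta^{1/2}+\delta^{3/2},
\]
which means $\delta\gtrsim\omega(\eta)$. Thus, with $\Psi=c\,\omega(\eta)$,
\begin{equation}\label{res}
\|(H+i\lambda)u\|\ge\Psi\|u\|
\qquad\text{for all $\lambda\in\R$ and all $u$ in the domain of $H$.}
\end{equation}

\emph{Step 2: The semigroup} (following \cite{Wei}). Let $u_0$ be in the domain
of $H$, let $u(s)=e^{-sH}u_0$, and let $\chi(s)=\min\{s,t-s\}$ on $[0,t]$ and
$\chi=0$ elsewhere. Then $(\partial_s+H)(\chi u)=\chi'u$ on $\R$. Take the
Fourier transform in $s$ and apply \eqref{res} and Plancherel's theorem. Since
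$\|u(s)\|$ is non-increasing,
\[
\Psi^2\frac{t^3}{12}\|u(t)\|^2\le\Psi^2\int\|\chi u\|^2ds
\le\int\|\chi'u\|^2ds\le t\|u_0\|^2 .
\]
So $\|e^{-tH}\|\le\sqrt{12}/(\Psi t)$, which is less than $1/e$ at $t=10/\Psi$.
The semigroup property now gives $\|e^{-tH}\|\le e^{1-\Psi t/10}$ for all
$t\ge0$.
\end{proof}

\subsection{The truncation error}

For fixed $t>0$ and $1\le R<\infty$, let
\[
T^R_\eta u=S^\infty_{-i\eta}(t)u-S^R_{-i\eta}(t)u
=\E_v\big[e^{-i\eta\cdot X_t}u(V_t);\ \tau_R\le t\big].
\]

\begin{lemma}\label{exit}
Let $0<\beta<1/\ga$ and $W=e^{\beta\jv^\ga}$. For $u\in L^2(\mu)$ we have
$\|T^R_\eta u\|\to0$ as $R\to\infty$. Moreover, uniformly in $t$, $R$ and $\eta$,
\begin{align}
\|T^R_\eta u\|&\lesssim e^{-c\omega(\eta)t}\|u\|,\label{T1}\\
\|T^R_\eta u\|&\lesssim(1+t)e^{-cR^\ga}\,e^{-c\omega(\eta)t}\|W^{1/2}u\|,\label{T2}\\
\|T^R_\eta u\|&\lesssim\big[(1+t)e^{-cR^\ga}+e^{-ct}\big]e^{-c\omega(\eta)t}\|u\|
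\qquad\text{if }\ga\ge1.\label{T3}
\end{align}
\end{lemma}

\begin{proof}
Write $T=T^R_0$ and $p(v)=T1(v)=\mathbb P_v(\tau_R\le t)$. The operator $T$ is
self-adjoint and preserves positivity. By \eqref{Phi},
\[
AW=\beta\ga W\big(\Delta\Phi-(1-\beta\ga)|\nabla\Phi|^2\big)
\]
is negative for large $|v|$, so it is bounded above. Dynkin's formula yields
\begin{equation}\label{p}
e^{\beta R^\ga}p(v)\le\E_vW(V_{t\wedge\tau_R})\le W(v)+Ct\lesssim(1+t)W(v).
\end{equation}
By the Cauchy-Schwarz inequality, $|T^R_\eta u|^2\le T(|u|^2)$. Integrating and
using the symmetry of $T$, we get
\begin{equation}\label{T0}
\|T^R_\eta u\|^2\le\int p\,|u|^2d\mu\lesssim(1+t)e^{-\beta R^\ga}\|W^{1/2}u\|^2 .
\end{equation}
As $p\le1$ and $p\to0$ pointwise, the first inequality shows that
$\|T^R_\eta u\|\to0$ as $R\to\infty$. Consequently Lemma \ref{semigroup} with
$\xi=0$ extends to $R=\infty$, and \eqref{T1} follows. The geometric mean of
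\eqref{T1} and the square root of \eqref{T0} gives \eqref{T2}.

Now let $\ga\ge1$. Then $\Phi$ is convex, and every log-concave probability
measure on $\R^3$ satisfies a Poincar\'e inequality
$\|u-\int u\,d\mu\|\lesssim\|\nabla u\|$ (see \cite{BBCG} for a short proof).
Hence $\|S^\infty_0(t)u-\int u\,d\mu\|\le e^{-ct}\|u\|$. Let $\|u\|=1$ and
$w=|u|$. Since $|T^R_\eta u|\le Tw\le S^\infty_0(t)w$ and $\int w\,d\mu\le1$,
\[
\|T^R_\eta u\|^2\le\big(Tw,S^\infty_0(t)w\big)\le(Tw,1)+e^{-ct}
=(w,p)+e^{-ct}\le\|p\|+e^{-ct}.
\]
Because $W\in L^1(\mu)$, \eqref{p} gives
$\|p\|^2\le\int p\,d\mu\lesssim(1+t)e^{-\beta R^\ga}$. Taking the geometric mean
with \eqref{T1} once more proves \eqref{T3}.
\end{proof}

\section{In the whole space}\label{whole}

In this section we prove Theorem \ref{global}. Put $h=\M^{-1/2}f$ and
$h_0=\M^{-1/2}f_0$. Then $|f(t,x)|_{L^2_v}=\|h(t,x)\|$ and
$\partial_th+v\cdot\nabla_xh=Ah$. Define
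\[
h^R(t,x,v)=\E_v\big[h_0(x-X_t,V_t);\ \tau_R>t\big],\qquad1\le R\le\infty .
\]
The process $(x-X_t,V_t)$ has generator $-v\cdot\nabla_x+A$ and preserves
$dx\,d\mu$, so $h=h^\infty$.\footnote{Solutions of \eqref{FP} are unique.
Mollify in $x$ a solution $f$ with $f_0=0$, and take a cutoff
$\phi_R(v)=\phi(v/R)$. Since $L\le0$, the energy identity gives
$\frac{d}{dt}\|\phi_Rf\|_{L^2}^2\le2\|f\nabla\phi_R\|_{L^2}^2\lesssim
R^{-2}\|f\|_{L^2}^2$. Let $R\to\infty$.}
For a function $g(x,v)$, write
$\widetilde g(\zeta)=\int e^{\zeta\cdot x}g(x,\cdot)\,dx$. Thus
$\eta\mapsto\widetilde g(\xi-i\eta)$ is the Fourier transform of
$e^{\xi\cdot x}g$. By Fubini's theorem,
$\widetilde{h^R}(t,\zeta)=S^R_\zeta(t)\widetilde h_0(\zeta)$. Fourier inversion
therefore gives, for $R<\infty$,
\begin{align}
e^{\xi\cdot x}\|h^R(t,x)\|&\le\int\|S^R_{\xi-i\eta}(t)\widetilde h_0(\xi-i\eta)\|\,d\eta,\label{F1}\\
\|h(t,x)-h^R(t,x)\|&\le\int\|T^R_\eta\widetilde h_0(-i\eta)\|\,d\eta .\label{F2}
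\end{align}
The next lemma, with Lemmas \ref{semigroup} and \ref{exit}, shows that these
integrals converge. In particular $h^R(t,\cdot)$ and $h(t,\cdot)$ are continuous
functions of $x$ with values in $L^2(\mu)$, and the inequalities hold at every
$x$.

\begin{lemma}\label{integral}
If $g(x,v)=0$ for $|x|\ge1$, and $|\xi|\le1$, then for any fixed $c>0$,
\[
\int e^{-c\omega(\eta)t}\|\widetilde g(\xi-i\eta)\|\,d\eta
\lesssim P(t)\,\|g\|_{L^2(dx\,d\mu)} .
\]
\end{lemma}

\begin{proof}
By the support condition and Plancherel's theorem, the $L^\infty_\eta$ and
$L^2_\eta$ norms of $\|\widetilde g(\xi-i\eta)\|$ are both
$\lesssim\|g\|_{L^2(dx\,d\mu)}$. Moreover,
$e^{-c\omega(\eta)t}\le e^{-c|\eta|^2t}+e^{-c|\eta|^{2/3}t}$. By scaling, the
first term has $L^1_\eta$ norm $Ct^{-3/2}$ and the second has $L^2_\eta$ norm
$Ct^{-9/4}$.
\end{proof}

\begin{proposition}[Truncated solution]\label{trunc}
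For $\ga>0$, $1\le R<\infty$, $t>0$ and $x\in\R^3$,
\[
\|h^R(t,x)\|\lesssim P(t)
\exp\Big(-\frac\eps2\min\Big\{\frac{|x|^2}t,\,|x|,\,R^{2\ga-3}|x|\Big\}\Big)\|f_0\|_{L^2}.
\]
\end{proposition}

\begin{proof}
Take $\xi$ in the direction of $x$, with
$|\xi|=\eps\min\{|x|/t,1,R^{2\ga-3}\}$. It satisfies \eqref{adm}. By \eqref{F1}
and Lemmas \ref{semigroup} and \ref{integral},
\[
\|h^R(t,x)\|\lesssim P(t)\exp\Big(\frac{|\xi|^2t}{2\eps}-|\xi||x|\Big)\|f_0\|_{L^2}.
\]
Since $|\xi|t\le\eps|x|$, the exponent is at most $-|\xi||x|/2$.
\end{proof}

By Lemmas \ref{exit} and \ref{integral} and dominated convergence, the right
side of \eqref{F2} tends to zero as $R\to\infty$. Letting $R\to\infty$ in
Proposition \ref{trunc} thus proves \eqref{G1} for every $\ga>0$.

\subsection{The case $\ga\ge3/2$: Exponential decay}

Here $R^{2\ga-3}\ge1$, so the minimum in Proposition \ref{trunc} equals $E(t,x)$
for every $R$. The same limit proves \eqref{G2}.

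\subsection{The case $0<\ga<3/2$: Subexponential decay}

If $|x|\le1$ or $|x|^2\le t$, then $E(t,x)\le1$, and \eqref{G3} and \eqref{G4}
follow from \eqref{G1}. Otherwise choose $R=|x|^{1/(3-\ga)}>1$. Then
\[
R^\ga=R^{2\ga-3}|x|=|x|^\kappa\le|x|,
\]
and Proposition \ref{trunc} gives
\[
\|h^R(t,x)\|\lesssim P(t)e^{-\eps E(t,x)/2}\|f_0\|_{L^2}.
\]
Since $1+t\le2|x|^2$, we also have
\[
(1+t)e^{-cR^\ga}\lesssim e^{-c|x|^\kappa/2}\le e^{-cE(t,x)/2}.
\]
Take $\beta=\min\{4\alpha,1/(2\ga)\}$ in Lemma \ref{exit}. Inserting \eqref{T2}
in \eqref{F2} and applying Lemma \ref{integral} to $g=W^{1/2}h_0$, we obtain
\[
\|h(t,x)-h^R(t,x)\|\lesssim P(t)e^{-cE(t,x)}\|f_0\|_\alpha .
\]
This proves \eqref{G3}. For $\ga\ge1$, use \eqref{T3} and $g=h_0$ instead:
\[
\|h(t,x)-h^R(t,x)\|\lesssim P(t)\big[e^{-cE(t,x)}+e^{-ct}\big]\|f_0\|_{L^2}.
\]
This proves \eqref{G4} and completes the proof of Theorem \ref{global}.\qed

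\section{In the time-like and space-like regions}\label{regions}

We now deduce Theorem \ref{main}. Note that $\|f_0\|_{L^2}\le\|f_0\|_\alpha$,
and that $\|f_0\|_{L^2}\lesssim\|f_0\|_{L^\infty_xL^2_v}$ by the support
condition.

\subsection{The time-like region}

Let $\jx\le2Mt$. Then $t\ge1/(2M)$, so $P(t)\lesssim(1+t)^{-3/2}$. Put
$z=|x|^2/(1+t)$.

If $\ga\ge3/2$, then $|x|\ge|x|^2/(2Mt)$ gives $E(t,x)\gtrsim z$, and \eqref{G2}
implies (1)(a). If $1\le\ga<3/2$, then $E(t,x)\ge\min\{z,z^{\kappa/2}\}$. Hence
$e^{-cE(t,x)}\lesssim(1+z)^{-N}$, and \eqref{G4} implies (2)(a). If $0<\ga<1$,
then (3)(a) follows from \eqref{G1}.

\subsection{The space-like region}

Let $\jx\ge2Mt$. If $|x|\le1$, then $\jx+t$ is bounded. If $|x|\ge1$, then
$\jx+t\lesssim|x|$, so $|x|^2/t\gtrsim|x|\ge|x|^\kappa$ and
$E(t,x)\gtrsim(\jx+t)^\kappa$. In both cases, for a suitable $c'>0$,
\[
P(t)e^{-cE(t,x)}\lesssim(1+t^{-9/4})e^{-c'(\jx+t)^\kappa}.
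\]
Thus \eqref{G2} implies (1)(b), and \eqref{G3} implies (2)(b) and (3)(b). This
completes the proof of Theorem \ref{main}.\qed

\end{document}
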